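# A short proof of Rau's theorem on the range of random walk on a percolation cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rau proved that the number $N_n$ of sites visited by simple random walk on the supercritical percolation cluster of $\mathbb Z^d$ satisfies $\mathbb E_0^\omega[\alpha^{N_n}]=\exp(-\Theta(n^{d/(d+2)}))$ almost surely. We give a short proof for all $d\ge2$, $p>p_c$ and $0<\alpha<1$. Its only percolation input is the standard good-box estimate. It uses no isoperimetric inequality, heat kernel bound or wreath product.

## 1. Introduction

Let $Q$ be the law of Bernoulli bond percolation $\omega$ on $\mathbb Z^d$, with $d\ge2$ and parameter $p>p_c$. Let $\mathcal C$ be the open cluster of $0$. When $\mathcal C$ is infinite, let $\mathbb P_x^\omega$ be the law of simple random walk $(X_n)$ on $\mathcal C$ started at $x$, and put $N_n=|\{X_0,\dots,X_n\}|$.

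**Theorem** (Rau [17, Théorème 1.1]). *For every $\alpha\in(0,1)$ there are constants $C_i,C_s>0$, depending only on $d,p,\alpha$, such that $Q$-almost surely on $\{|\mathcal C|=\infty\}$, for all large $n$,*
$$
\exp\big(-C_i\,n^{d/(d+2)}\big)\le \mathbb E_0^\omega\big[\alpha^{N_n}\big]\le \exp\big(-C_s\,n^{d/(d+2)}\big).
$$

### Previous work

For $p=1$, Donsker and Varadhan [9] found the exact constant in the exponent. Gibson [11] found the order of the exponent on graphs with two-sided sub-Gaussian heat kernel bounds.

On the percolation cluster the upper bound is the hard part. Rau first proves a sharp isoperimetric inequality for $\mathcal C$, refining Mathieu and Remy [14]. He lifts it to the wreath product $\mathcal C\wr\mathbb Z/2\mathbb Z$, following Erschler [10]. He then bounds a return probability by a Nash inequality and removes the return condition.

The isoperimetric step has since been shortened. The shortest proofs I know are those of Pete [16] and of Berger, Biskup, Hoffman and Kozma [4, Appendix]. Pete, for example, starts from the good-box estimate and uses the $*$-connectedness of boundaries to build a large connected set of bad blocks. A Peierls argument then gives a cluster repulsion inequality, and a surgery argument turns this into isoperimetry. Recently Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven [8] proved anchored isoperimetry on all transitive graphs, by thinning, sprinkling and a counting algorithm. Sharp functional inequalities on $\mathcal C$ also come out of the longer developments of Barlow [3] and of Armstrong and Dario [2].

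### What is new

The contribution is the proof. We obtain the required Faber–Krahn inequality (Proposition 3) directly from the good-box estimate, by one application of Hoeffding's inequality and one of Cauchy–Schwarz. The inequality itself also follows from the isoperimetric theorems above, but the argument given here makes those theorems unnecessary. It needs no renormalised lattice, boundary topology, Peierls argument, stochastic domination, surgery or chemical distance theorem.

A union bound over the possible ranges then replaces the wreath product and the Nash inequality. The volume estimate needed for the lower bound comes from the same construction.

Several ingredients are adapted from elsewhere.

- Averaging over translations is the method of Coulhon and Saloff-Coste [6] for groups.
- Weighted path bounds go back to Diaconis and Stroock [7]. Mourrat and Otto [15] use them for degenerate conductances.
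- Armstrong and Dario [2] extend functions from the cluster to the lattice using a partition into good boxes of random sizes. We use a similar extension, with a summable weight in place of the partition.
- Summing over possible ranges is a familiar device in trapping problems, and the test function in the lower bound is Rau's.

### The percolation input

Write $|x|$ for the $\ell^1$ norm, and $B_r(x)$ and $S_r(x)$ for the corresponding ball and sphere in $\mathbb Z^d$. For an integer $r\ge1$, call $x$ **$r$-good** if

1. some open path joins $B_r(x)$ to $S_{10r}(x)$, and
2. any two vertices of $B_{2r}(x)$ that are joined by open paths to $S_{5r}(x)$ are joined to each other by an open path inside $B_{5r}(x)$.

Otherwise call $x$ **$r$-bad**. These events depend only on the edges inside $B_{10r}(x)$.

**Good-box estimate.** *For $d\ge2$, $p>p_c$ and all large $r$,*
$$
Q(0\text{ is }r\text{-bad})\le e^{-\sqrt r}. \tag{1}
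$$

This is [5, Proposition 1.3] with $n=10r$. On $\mathbb Z^d$ such estimates are classical, even with an exponential rate. They follow from the Grimmett–Marstrand theorem [13] for $d\ge3$ and from planar duality for $d=2$; see [1] and [12, §7.4]. The proofs of Rau and Pete also start from a good-box estimate. They use that the probability tends to zero, whereas we use that it does so faster than every power of $r$.

Estimate (1) concerns connectivity only. Applied at a single polylogarithmic scale, it gives the upper bound with a logarithmic loss in the exponent. Rau identifies the removal of such a loss as the main work [17, §3.1]. Here that is done by Lemma 2 and Proposition 3.

Below, $c$ and $C$ are positive constants that depend only on $d$ and $p$ and may change from line to line.

## 2. Following lattice paths inside the cluster

For $x\in\mathbb Z^d$ define
$$
R(x)=1+\sup\{r\ge1: x\text{ is }r\text{-bad}\},\qquad W(x)=R(x)^{2d+1},
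$$
with $\sup\emptyset=0$. By (1), $Q(R(0)>t)$ decays faster than every power of $t$. Hence $E_QW(0)<\infty$, and we may assume that every $R(x)$ is finite.

Let $H(x)$ be the set of open edges inside $B_{5R(x)}(x)$. Then $|H(x)|\le CR(x)^d$.

**Lemma 1.** *There is a map $\pi:\mathbb Z^d\to\mathbb Z^d$ with the following properties.*

*(a) $|\pi(x)-x|\le R(x)$ for all $x$, and $\pi(x)=x$ if $x$ lies in an infinite cluster.*

*(b) For every lattice path $\gamma$ from $x$ to $y$, there is a self-avoiding open path from $\pi(x)$ to $\pi(y)$ with all its edges in $\bigcup_{u\in\gamma}H(u)$.*

*Proof.* For each $r\ge R(x)$, condition 1 gives an open path from $B_r(x)$ to $S_{10r}(x)$. The paths for $r$ and $r+1$ both start in $B_{2r}(x)$ and reach $S_{5r}(x)$, so by condition 2 they lie in the same cluster. Hence $B_{R(x)}(x)$ contains a vertex of an infinite cluster. Let $\pi(x)$ be such a vertex closest to $x$. This gives (a).

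Let $u,v$ be lattice neighbours, labelled so that $R(v)\le R(u)$. Both $\pi(u)$ and $\pi(v)$ lie in $B_{2R(u)}(u)$ and belong to infinite clusters. Since $u$ is $R(u)$-good, they are joined by edges of $H(u)$. Concatenating these connections along $\gamma$ and erasing loops gives (b). ∎

Fix an integer $K\ge 1+E_QW(0)$.

**Lemma 2.** *As $N\to\infty$, the probability $Q\big(\sum_{u\in S}W(u)>KN\big)$ decays faster than every power of $N$, uniformly over deterministic sets $S\subset\mathbb Z^d$ with $|S|\le N$.*

*Proof.* Put $t=\lceil N^{1/(12d+4)}\rceil$. Define $W_t(u)$ in the same way as $W(u)$, but using only the scales $r<t$. Then $W_t\le W$ and $W_t\le M:=t^{2d+1}$. Also $W_t(u)=W(u)$ whenever $R(u)\le t$.

Split $S$ into its $k=(21t)^d$ residue classes modulo $21t\,\mathbb Z^d$. Since $W_t(u)$ depends only on the edges inside $B_{10t}(u)$, these variables are independent within each class.

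Suppose that $\sum_{u\in S}W(u)>KN$. Then either $R(u)>t$ for some $u\in S$, or the sum of $W_t(u)-E_QW_t(u)$ over some class exceeds $N/k$. By Hoeffding's inequality, a sum of at most $N$ independent $[0,M]$-valued variables exceeds its mean by $a$ with probability at most $e^{-2a^2/(NM^2)}$. Therefore
$$
Q\Big(\sum_{u\in S}W(u)>KN\Big)\le N\,Q(R(0)>t)+k\,e^{-2N/(kM)^2}.
$$
Since $(kM)^2=21^{2d}t^{6d+2}\le C\sqrt N$, both terms decay faster than every power of $N$. ∎

For an integer $L\ge1$, let $\Lambda=\{0,\dots,L-1\}^d$. For each $z\in\Lambda$ fix a deterministic shortest lattice path $\gamma_z$ from $0$ to $z$. It has at most $dL$ vertices. Consider the conditions
$$
\sum_{u\in x+\gamma_z}W(u)\le KdL,\qquad \sum_{u\in x+\Lambda}W(u)\le KL^d
\qquad\text{for all }|x|\le L^d,\ z\in\Lambda. \tag{2}
$$
Their number is polynomial in $L$. By Lemma 2 and Borel–Cantelli, almost surely (2) holds for all large $L$.

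From now on, fix such an $\omega$ with $|\mathcal C|=\infty$. Nothing more about $Q$ will be used.

## 3. The Faber–Krahn inequality

For an edge $e=\{x,y\}$ write $|\nabla f(e)|=|f(x)-f(y)|$. Let $\nu(x)\in[1,2d]$ be the degree of $x$ in $\mathcal C$, and let $D(x)$ be the graph distance in $\mathcal C$ from $0$ to $x$. For a finite nonempty set $A\subset\mathcal C$ put
$$
\mathcal E(f)=\sum_{e\text{ open}}|\nabla f(e)|^2,\qquad
\lambda(A)=\min_f\frac{\mathcal E(f)}{\sum_{x\in A}\nu(x)f(x)^2},
$$
where the minimum is over nonzero functions vanishing outside $A$. Set $\varepsilon=\frac14(4K+1)^{-d}$.

**Proposition 3.** *There is an integer $\kappa=\kappa(d,p)\ge1$ such that the following hold whenever $L$ satisfies (2).*

*(a) The set $\{x\in\mathcal C:D(x)\le\kappa L\}$ has more than $\varepsilon L^d$ vertices.*

*(b) If $A\subset\mathcal C\cap B_{L^d}(0)$ and $1\le|A|\le\varepsilon L^d$, then $\lambda(A)\ge cL^{-2}$.*

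*Proof.* We first show that if $|x|\le L^d$ and $|A|\le\varepsilon L^d$, then
$$
\#\{z\in\Lambda:\pi(x+z)\notin A\}\ge L^d/4. \tag{3}
$$
By (2) and $R\le W$, at most $L^d/2$ points $u\in x+\Lambda$ have $R(u)>2K$. Any other $u$ with $\pi(u)\in A$ lies within distance $2K$ of $A$, and there are at most $(4K+1)^d|A|\le L^d/4$ such points. This proves (3).

(a) We have $\pi(0)=0$. By Lemma 1(b) and (2), every $z\in\Lambda$ satisfies $\pi(z)\in\mathcal C$ and
$$
D(\pi(z))\le\sum_{u\in\gamma_z}|H(u)|\le C\sum_{u\in\gamma_z}W(u)\le\kappa L
$$
for a suitable $\kappa$. So the set in (a) contains $\pi(\Lambda)$. By (3) with $x=0$, it has more than $\varepsilon L^d$ vertices.

(b) Let $f$ vanish outside $A$, and define
$$
g(u)=R(u)^{-d-1}\sum_{e\in H(u)}|\nabla f(e)|^2 .
$$
If $v$ is an endpoint of an edge $e\in H(u)$, then $R(u)\ge(1+|u-v|)/6$. Exchanging the sums over $u$ and $e$ therefore gives
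$$
\sum_{u\in\mathbb Z^d}g(u)\le\mathcal E(f)\sum_{y\in\mathbb Z^d}\Big(\frac6{1+|y|}\Big)^{d+1}= C\,\mathcal E(f). \tag{4}
$$

Let $x\in A$ and $z\in\Lambda$. Since $\pi(x)=x$, Lemma 1(b), Cauchy–Schwarz and (2) give
$$
\begin{aligned}
|f(x)-f(\pi(x+z))|^2
&\le\Big(\sum_{u\in x+\gamma_z}\ \sum_{e\in H(u)}|\nabla f(e)|\Big)^2\\
&\le\Big(\sum_{u\in x+\gamma_z}|H(u)|\,R(u)^{d+1}\Big)\Big(\sum_{u\in x+\gamma_z}g(u)\Big)\\
&\le CL\sum_{v\in\gamma_z}g(x+v).
\end{aligned}
$$
Sum over $x\in A$, applying (4) for each of the at most $dL$ vertices $v\in\gamma_z$:
$$
\sum_{x\in A}|f(x)-f(\pi(x+z))|^2\le CL^2\,\mathcal E(f).
$$
Now average over $z\in\Lambda$. By (3), for each $x\in A$ at least a quarter of the points $z$ have $f(\pi(x+z))=0$. Hence
$$
\frac14\sum_{x\in A}f(x)^2\le CL^2\,\mathcal E(f).
$$
Since $\nu\le2d$, this proves (b). ∎

## 4. Proof of the theorem

For every finite nonempty $A\subset\mathcal C$,
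$$
(1-\lambda(A))^n\le\max_{x\in A}\,\mathbb P^\omega_x(X_0,\dots,X_n\in A)\le\sqrt{2d|A|}\;(1-\lambda(A))^n. \tag{5}
$$
To see this, let $P_A$ be the transition matrix restricted to $A$, so that the probability in (5) is $P_A^n\mathbf 1(x)$. The matrix $P_A$ is self-adjoint on $\ell^2(A,\nu)$, and $\langle f,(I-P_A)f\rangle_\nu=\mathcal E(f)$. Its top eigenvalue is thus $1-\lambda(A)$. By Perron–Frobenius, this eigenvalue equals $\|P_A\|$ and has an eigenvector $\varphi\ge0$ with $\max\varphi=1$. The left inequality follows from $P_A^n\mathbf 1\ge P_A^n\varphi$. The right one follows from $P_A^n\mathbf 1(x)\le\|P_A^n\mathbf 1\|_\nu\le\|P_A\|^n\|\mathbf 1\|_\nu$.

**Upper bound.** Let $L$ satisfy (2), and put $m=\lfloor\varepsilon L^d\rfloor$. If $N_n\le m$, the range of the walk is a connected set $A\subset\mathcal C$ with $0\in A$ and $|A|\le m$. Such a set lies in $B_{L^d}(0)$, so Proposition 3(b) applies to it.

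There are at most $(2d)^{2m}$ such sets. Indeed, touring a spanning tree shows that one with $j$ vertices is the trace of a lattice walk of $2j-2$ steps from $0$. A union bound and (5) give
$$
\mathbb P_0^\omega(N_n\le\varepsilon L^d)\le(2d)^{2m}\sqrt{2dm}\;e^{-cn/L^2}\le\exp\big(C_1L^d-c_1n/L^2\big),
$$
with $C_1,c_1>0$ depending only on $d$ and $p$.

Define $\delta>0$ by $c_1\delta^{-(d+2)}=C_1+1$, and take
$$
L=\lfloor\delta\, n^{1/(d+2)}\rfloor .
$$
For large $n$ this $L$ satisfies (2), and $c_1n/L^2\ge(C_1+1)L^d$. Therefore
$$
\mathbb E_0^\omega\big[\alpha^{N_n}\big]\le e^{-L^d}+\alpha^{\varepsilon L^d}\le\exp\big(-C_s\,n^{d/(d+2)}\big)
$$
for all large $n$, with $C_s=C_s(d,p,\alpha)>0$.

**Lower bound.** Keep the same $L$, and put
$$
r=\kappa L,\qquad A=\{x\in\mathcal C:D(x)<2r\},\qquad h=(2r-D)\mathbf 1_A .
$$
Then $|A|\le(4r)^d$. The function $h$ changes by at most $1$ across an open edge, so $\mathcal E(h)\le2d|A|$. By Proposition 3(a), $h\ge r$ at more than $\varepsilon L^d$ vertices. Hence
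$$
\lambda(A)\le\frac{2d\,(4r)^d}{r^2\,\varepsilon L^d}\le\frac C{L^2}.
$$

Let $y\in A$ attain the maximum in (5). With probability at least $(2d)^{-2r}$, the walk begins by following a fixed shortest open path from $0$ to $y$, and this path lies in $A$. If the walk then stays in $A$ for $n$ more steps, we have $N_n\le|A|$. By the Markov property and (5), for all large $n$,
$$
\mathbb E_0^\omega\big[\alpha^{N_n}\big]\ge\alpha^{(4r)^d}\,(2d)^{-2r}\,\big(1-CL^{-2}\big)^n\ge\exp\big(-C_i\,n^{d/(d+2)}\big),
$$
with $C_i=C_i(d,p,\alpha)$. The last step holds because $r^d$ and $n/L^2$ are both of order $n^{d/(d+2)}$. ∎

**Remark.** The continuous-time version noted by Rau follows at once. With rate-one holding times, the number of jumps by time $t$ lies in $[t/2,2t]$ outside an event of probability at most $2e^{-ct}$, and $N_n$ is nondecreasing in $n$.

## References

1. P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, *Ann. Probab.* 24 (1996), 1036–1048.
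2. S. Armstrong and P. Dario, Elliptic regularity and quantitative homogenization on percolation clusters, *Comm. Pure Appl. Math.* 71 (2018); arXiv:1609.09431.
3. M. T. Barlow, Random walks on supercritical percolation clusters, *Ann. Probab.* 32 (2004), 3024–3084.
4. N. Berger, M. Biskup, C. E. Hoffman and G. Kozma, Anomalous heat-kernel decay for random walk among bounded random conductances, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008); arXiv:math/0611666.
5. D. Contreras, S. Martineau and V. Tassion, Supercritical percolation on graphs of polynomial growth, *Duke Math. J.* 173 (2024); arXiv:2107.06326.
6. T. Coulhon and L. Saloff-Coste, Isopérimétrie pour les groupes et les variétés, *Rev. Mat. Iberoamericana* 9 (1993), 293–314.
7. P. Diaconis and D. Stroock, Geometric bounds for eigenvalues of Markov chains, *Ann. Appl. Probab.* 1 (1991), 36–61.
8. S. Diskin, L. Lichev, R. R. Radhakrishnan, B. Sudakov and L. Verhoeven, Anchored isoperimetry in percolation, arXiv:2610.38941 (2026).
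9. M. D. Donsker and S. R. S. Varadhan, On the number of distinct sites visited by a random walk, *Comm. Pure Appl. Math.* 32 (1979), 721–747.
10. A. Erschler, On isoperimetric profiles of finitely generated groups, *Geom. Dedicata* 100 (2003), 157–171.
11. L. R. Gibson, The mass of sites visited by a random walk on an infinite graph, *Electron. J. Probab.* 13 (2008), 1257–1282.
12. G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
13. G. R. Grimmett and J. M. Marstrand, The supercritical phase of percolation is well behaved, *Proc. Roy. Soc. London Ser. A* 430 (1990), 439–457.
14. P. Mathieu and E. Remy, Isoperimetry and heat kernel decay on percolation clusters, *Ann. Probab.* 32 (2004), 100–128.
15. J.-C. Mourrat and F. Otto, Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments, *J. Funct. Anal.* 270 (2016), 201–228.
16. G. Pete, A note on percolation on $\mathbb Z^d$: isoperimetric profile via exponential cluster repulsion, *Electron. Commun. Probab.* 13 (2008); arXiv:math/0702474.
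17. C. Rau, Sur le nombre de points visités par une marche aléatoire sur un amas infini de percolation, *Bull. Soc. Math. France* 135 (2007); arXiv:math/0605056.
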